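\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calo}{\mathcal O}
\newcommand{\calr}{\mathcal R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.}\ }
\newcommand{\epf}{\ $\blacksquare$\par\medskip}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Locally Stein subsets of projective families}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
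{\bf Abstract}\\
Let $M$ be a smooth projective family over an open Riemann surface, and
$D\subset M$ an open set which is Stein over small discs. Col\c toiu asked
whether $D$ is Stein. We show that the answer is yes for families of curves
and no for families of surfaces. The positive result follows from an
extension of Oka's theorem to holomorphically convex manifolds whose compact
subvarieties are at most one-dimensional. The counterexample is algebraic.
It gives an affine fourfold and a hypersurface in it whose complement is
locally Stein but not Stein. This answers a second question of Col\c toiu, in
the least possible dimension.
\end{quote}

\tableofcontents

\section{Introduction}

Inside a Stein manifold, being Stein is a local property of an open set.
This is the theorem of Oka and Docquier--Grauert \cite{DG}. It fails when the
ambient manifold has compact subvarieties. For a family of projective
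varieties one may still hope that it holds in the direction of the base.

\medskip

Let $\pi:M\to B$ be a projective morphism to a Stein base, and $D\subset M$ an
open set which is Stein over a neighbourhood of each point of $B$. Is $D$ Stein?

\medskip

This is Question A in Col\c toiu's survey \cite{Co}. The answer is positive for
locally trivial bundles of compact curves over Stein manifolds, by Matsugu
\cite{Ma} and Brun \cite{Br}. For the blow-up of a point see \cite{CJ}.

The question belongs to the Levi problem on singular Stein spaces. That problem
has a positive answer for isolated singularities \cite{AN}. Kusakabe and Ohsawa
\cite{KO} recently showed that the general answer is negative. Their domain
lies in the product of $\C^*$ with a Stein threefold, and is built from the
transcendental bundle of C\oe ur\'e and Loeb \cite{CL} (see also \cite{Pr}).

Complements of hypersurfaces behave better than arbitrary open sets.
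Col\c toiu and Diederich \cite{CD} proved that in a Stein space of dimension 3,
such a complement is Stein as soon as it is locally Stein. Col\c toiu
\cite[Section 4]{Co} asked whether this persists in dimension at least 4. We
know of no earlier answer. The two questions are linked by the cone
construction, as indicated in \cite[Section 6]{Co}.

\begin{claim}\label{cone}
Let $M$ be a smooth variety, projective over $\C^*$, and $Z\subset M$ a divisor
mapping onto $\C^*$. Suppose that $D=M\setminus Z$ is Stein over small discs,
and has no plurisubharmonic exhaustion. Then there are a normal affine variety
$X$ of dimension $\dim M+1$ and a hypersurface $H\subset X$, such that
$X\setminus H$ is smooth and locally Stein, but not Stein.
\end{claim}

\pf Let $A$ be an ample line bundle on $M$, and
$X=\operatorname{Spec}\bigoplus_{k\geq0}H^0(M,A^k)$. Away from the curve of
vertices, $X$ is the space of non-zero vectors in $A^{-1}$. Let $H$ be the
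closure of the part lying over $Z$. It contains the vertices, so $X\setminus H$
is a principal $\C^*$-bundle over $D$. It is therefore Stein over small discs
in $\C^*$, and thus locally Stein in $X$.

If it were Stein, it would have a plurisubharmonic exhaustion, which we may
average over $S^1$. The minimum of this function along the fibres is an
exhaustion of $D$. It is plurisubharmonic by Kiselman's minimum principle
\cite{Ki}, a contradiction. \epf

The answer to the first question depends on the dimension of the fibres. For
curves, neither projectivity nor local triviality is needed.

\begin{theorem}\label{curves}
Let $M$ be a complex manifold with a proper holomorphic map to a Stein space,
all of whose fibres have dimension at most 1. Let $D\subset M$ be a locally
Stein open set. If every irreducible compact curve in $M$ meets both $D$ and
$M\setminus D$, then $D$ is Stein.
\end{theorem}

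\begin{corollary}\label{families}
Let $\pi:M\to B$ be a proper holomorphic map from a smooth surface onto an open
Riemann surface, with irreducible fibres. A locally Stein open set $D\subset M$
is Stein if and only if it contains no fibre.
\end{corollary}

Indeed, $\pi(D)$ is again an open Riemann surface, and Theorem \ref{curves}
applies to its preimage. For surfaces the situation is the opposite.

\begin{theorem}\label{surfaces}
There are a smooth projective family of rational surfaces $\pi:M\to\C^*$ and a
divisor $Z\subset M$ with relative normal crossings, such that
$D=M\setminus Z$ has the following properties.
\begin{enumerate}
\item[(i)] Each point of $\C^*$ has a neighbourhood over which $D$ is Stein.
\item[(ii)] Every plurisubharmonic function on $D$ is constant on the fibres of $\pi$.
\end{enumerate}
\end{theorem}

The fibres of $D$ are non-compact, so Claim \ref{cone} applies. Taking products
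with affine spaces, we obtain the following.

\begin{corollary}\label{hypersurface}
For every $n\geq4$ there are a normal affine variety $X$ of dimension $n$ and an
algebraic hypersurface $H\subset X$, such that $X\setminus H$ is smooth and
locally Stein, but not Stein.
\end{corollary}

By \cite{CD} and \cite{AN}, the bound $n\geq 4$ is optimal. We do not settle
Col\c toiu's conjecture that \emph{every} locally Stein open subset of a Stein
threefold is Stein. Nor do we treat Question A for families of curves in which
a component of a fibre misses $D$, beyond Corollary \ref{families}.

We patch potentials by maxima, as do Ornea and Verbitsky \cite{OV}. They pass from a cone to
its projective base, construct a potential near a subvariety, and make it global
by taking a maximum with a function having logarithmic poles; they credit this
patching to Demailly. Here the subvarieties are the fibres of $\pi$ and the
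components of $Z$. Potentials built near the fibres can be patched if their
growth agrees up to a factor close to 1. For curves this can always be
arranged. For surfaces we show that patching can be impossible.

The shape of our potentials near $Z$ comes from Ueda's work on a rational curve
with a node \cite{Ue}, extended to cycles of curves by Koike \cite{Ko}. The idea
of obstructing Steinness through the variation of growth along the base goes
back to Skoda \cite{Sk2} and to \cite{CL}.

Theorem \ref{curves} is proven in Section \ref{sec-curves}, and Theorem
\ref{surfaces} in Sections \ref{sec-example} and \ref{sec-nodal}.

\section{Background on Stein manifolds}

We collect the standard results used below, and write ``psh'' for
``plurisubharmonic''.

\begin{definition}
An open subset $D$ of a complex space is {\bf locally Stein} if every point of
the space has a neighbourhood $U$ with $U\cap D$ Stein.
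\end{definition}

\begin{theorem}\label{standard}
Let $Y$ be a complex manifold.
\begin{enumerate}
\item[(a)] \cite{Na} Suppose that $Y$ has a continuous exhaustion which is
strictly psh outside a compact set, and has no compact subvariety of positive
dimension. Then $Y$ is Stein. The same conclusion holds if $Y$ has a continuous
psh function $u$ with all the sets $\{u<c\}$ Stein.
\item[(b)] \cite{DG} If $Y$ is Stein, so is each locally Stein open subset of $Y$.
\item[(c)] \cite{Siu} A closed Stein subvariety of $Y$ has a Stein neighbourhood.
\item[(d)] \cite{Sk1} Let $v,t_1,\dots,t_N$ be holomorphic near a point. If
$|v|^2|t|^{-2(N+1)}$ is integrable near this point, then the germ of $v$ lies in
the ideal $(t_1,\dots,t_N)$.
\item[(e)] \cite{Nak,BS} Let $t:Y\to\C^N$ be proper, and let $L$ be a line bundle
which is ample on $t^{-1}(0)$. Then over a small ball about $0$, $L$ has a metric
of positive curvature, and $R^1t_*L^m=0$ for all large $m$.
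\end{enumerate}
\end{theorem}

The next lemma is known in greater generality (see \cite[Theorem 1.4]{CX}).

\begin{lemma}\label{fibres}
Let $Y$ be a manifold with a continuous psh exhaustion $u$, and $t:Y\to\C^N$ a
holomorphic map with Stein fibres. Then $Y$ is Stein.
\end{lemma}

\pf Let $K=\{u\leq c\}$. By Theorem \ref{standard}(c), we can cover $t(K)$ by
finitely many balls $V_i$ and find smooth strictly psh functions $\psi_i$ near
$K\cap t^{-1}(\bar V_i)$. Take cut-offs $\chi_i$ supported in $V_i$, with
$\sum\chi_i^2>0$ on $t(K)$. By the Cauchy--Schwarz inequality, near $K$ we have
\[
dd^c(\chi_i^2\psi_i)\geq\tfrac12\chi_i^2\,dd^c\psi_i-C\,dd^c|t|^2 .
\]
Hence $\psi=\sum\chi_i^2\psi_i+\Lambda|t|^2$ is strictly psh near $K$ for large
$\Lambda$. Then $\psi+(c-u)^{-1}$ is a strictly psh exhaustion of $\{u<c\}$, and
we apply both parts of Theorem \ref{standard}(a). \epf

For an open subset $D$ of a Hermitian manifold $(M,\omega)$, put
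\[
\delta=\min\bigl(1,\operatorname{dist}(\cdot,M\setminus D)\bigr),\qquad
\lambda=-\log\delta\geq0 .
\]
The following is a weak form of a theorem of Takeuchi and Elencwajg (see \cite{El}).

\begin{lemma}\label{distance}
Let $D$ be locally Stein, and $M_0\Subset M$ open. On $D\cap M_0$ there is a
continuous function $\phi=\lambda+O(1)$ with $dd^c\phi\geq-C\omega$.
\end{lemma}

\pf Take finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$, with the
$U_i''$ covering $\bar M_0$ and $D\cap U_i$ Stein. Let $\delta_i$ be the
Euclidean distance to the boundary of $D\cap U_i$. Then $-\log\delta_i$ is psh,
and equals $\lambda+O(1)$ on $D\cap U_i'$. Take cut-offs $\chi_i$ supported in
$U_i'$ and equal to 1 on $U_i''$. For large $\Lambda$, the function
$\phi(p)=\max_{U_i'\ni p}(-\log\delta_i+\Lambda\chi_i)(p)$ has the required
properties. \epf

\section{The theorem for curves}\label{sec-curves}

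Let $M$ and $D$ be as in Theorem \ref{curves}. We may assume that $M$ is
connected and non-compact, of dimension $n$. Composing with a proper injective
map of the base, we get a proper map $t:M\to\C^N$ with fibres of dimension at
most 1. For $V\subset\C^N$, write $M_V=t^{-1}(V)$ and $D_V=D\cap M_V$.

\subsection{Patching over the base}

We reduce the theorem to a statement near one fibre.

\begin{proposition}\label{approx}
Each point of $\C^N$ is the centre of a ball $V'$ with the following property.
For every $\epsilon>0$ there is a continuous psh function $u\geq0$ on $D_{V'}$ with
\[
(1-\epsilon)\lambda-C_\epsilon\leq u\leq(1+\epsilon)\lambda .
\]
\end{proposition}

It is essential that $V'$ does not depend on $\epsilon$.

\medskip

\pf[Proof of Theorem \ref{curves}] Let $B_R=\{|t|<R\}$. Cover $\bar B_R$ by
finitely many balls $V_i''\Subset V_i'$, with $V_i'$ as in Proposition
\ref{approx}. Take cut-offs $0\leq\chi_i\leq1$ supported in $V_i'$ and equal to 1
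on $V_i''$. Fix $\eta\in(0,1)$ so small that all the functions
\[
\tau_i=R^2+2-|t|^2-\eta\chi_i
\]
are plurisuperharmonic. On $B_R$ they are at least 1. Choose $\epsilon$ with
\[
\Bigl(\frac{1-\epsilon}{1+\epsilon}\Bigr)^2\Bigl(1+\frac{\eta}{R^2+2}\Bigr)>1,
\]
and let $u_i$ be the corresponding functions on $D_{V_i'}$. For $x\geq0$ and
$y>0$, the function $x^2/y$ is convex, increasing in $x$ and decreasing in $y$.
Hence $U_i=u_i^2/\tau_i$ is psh over $V_i'\cap B_R$.

Let $U$ be the maximum of those $U_i$ which are defined at a given point. By the
choice of $\epsilon$, there is $\lambda_0$ such that $U_j>U_i$ at all points where
$\chi_i=0$, $\chi_j=1$ and $\lambda>\lambda_0$. So $U$ is continuous and psh on
$\{\lambda>\lambda_0\}$. It is bounded on $\{\lambda\leq\lambda_0+1\}$, and tends to
$\infty$ with $\lambda$. For a large constant $c$,
\[
\max(U,c)-\log(R^2-|t|^2)
\]
is therefore a continuous psh exhaustion of $D_{B_R}$. The fibres of $t$ in $D$
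have dimension at most 1 and contain no compact curve, so they are Stein. By
Lemma \ref{fibres}, $D_{B_R}$ is Stein. Theorem \ref{standard}(a), applied to
$|t|^2$, shows that $D$ is Stein. \epf

\subsection{Holomorphic functions near a fibre}

We now prove Proposition \ref{approx} at the point $0$. As in Demailly's
approximation theorem \cite{De2}, we approximate $\lambda$ using holomorphic
objects produced by $L^2$ estimates. These estimates only give functions with
poles along an ample divisor. Since the fibres are curves, we can place that
divisor inside $D$. The poles are then removed, at a cost independent of
$\epsilon$.

\medskip

\noindent{\bf Step 1: two divisors.} On each irreducible curve in $F=t^{-1}(0)$
choose a point in $D$ and a point outside $D$. Through each chosen point take a
germ of a hypersurface meeting $F$ only at that point. Over a small ball $V_0$
about $0$, these germs define two disjoint effective divisors, finite over their
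images in $V_0$: a divisor $\Sigma\Subset D$, and a divisor $P$ with
$P\cap F\cap D=\emptyset$. Both are ample on $F$.

Shrink $V_0$ so that Theorem \ref{standard}(e) applies to both of them over a
larger ball. All the data on $M_{V_0}$ below are chosen over this larger ball.
Thus $L=\calo(\Sigma)$ has a metric of positive curvature $\omega$, and for some
$\ell$ we have
\begin{equation}\label{vanish}
H^1(M_{V_0},\calo(\ell P))=0 .
\end{equation}
Let $e_\Sigma,e_P$ be the canonical sections of $\calo(\Sigma)$, $\calo(P)$. Scale a
metric on $\calo(P)$ so that $|t|<|e_P|$ on $\bar\Sigma$. Take $\phi$ from Lemma
\ref{distance}.

The function $-\log|e_\Sigma|$ is strictly psh, so $M_{V_0}\setminus\Sigma$ is
Stein. By Theorem \ref{standard}(b), so is $D_{V_0}\setminus\Sigma$. We apply the
H\"ormander--Demailly estimates \cite{De1} on this manifold, and extend the
solutions across $\Sigma$. This gives the following.

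\begin{quote}
$(*)$ Let $\psi$ be a quasi-psh function on $D_{V_0}$ with
$dd^c\psi\geq-C_1\omega$, and let $m\geq m(C_1)$. For each $\dbar$-closed
$L^m$-valued $(0,1)$-form $\alpha$ with $\int|\alpha|^2e^{-\psi}<\infty$, there is
a solution of $\dbar v=\alpha$ with
$\int|v|^2e^{-\psi}\leq\int|\alpha|^2e^{-\psi}$.
\end{quote}

If a holomorphic section $s$ of $L^m$ satisfies $\int|s|^2e^{-2k\phi}\leq1$, then
the mean value inequality on balls of radius $c\delta$ gives
\begin{equation}\label{mean}
|s|\leq C\delta^{-k-n}\quad\text{over any fixed smaller ball.}
\end{equation}

\noindent{\bf Step 2: principal parts.} The sheaf $\calr=R^1t_*\calo_M$ is
coherent. A principal part along $\Sigma$, that is, a section of
$\calo(m\Sigma)/\calo$, has a class in $\calr$. We claim that there are integers
$m_0,k_0$, a ball $V\Subset V_0$ about $0$, and meromorphic functions
$h_1,\dots,h_r$ on $D_{V_0}$ with poles bounded by $m_0\Sigma$, such that
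\begin{itemize}
\item $|e_\Sigma^{m_0}h_i|\leq C\delta^{-k_0}$ on $D_V$;
\item the classes of the principal parts of the $h_i$ generate $\calr$ on $V$.
\end{itemize}

Since $R^1t_*L^m=0$ for large $m$, the stalk $\calr_0$ is generated by the classes
of finitely many principal parts. Let $\rho$ be one of them. By \eqref{vanish},
there is a meromorphic function $g$ on $M_{V_0}$ with principal part $\rho$ along
$\Sigma$, whose other poles are bounded by $\ell P$.

Take a smooth function $\chi$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and put
\[
\tilde g=\chi\bigl(|t|^2/|e_P|^2\bigr)\,g,\qquad \alpha=g\,\dbar\chi .
\]
The common zeros of $t$ and $e_P$ lie outside $D$. Hence $\tilde g$ vanishes near
$P\cap D$, and equals $g$ near $\Sigma$. By the \L ojasiewicz inequality,
$|t|+|e_P|\geq c\delta^a$ for some $a$. So $|e_P|\geq c'\delta^a$ on the support of
$\tilde g$, and $|t|\geq c'\delta^a$ on the support of $\alpha$. Thus
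$|\alpha|\,|t|^{-N-1}$, and $\tilde g$ away from $\Sigma$, are $O(\delta^{-k})$ for
some $k$.

Apply $(*)$ to $e_\Sigma^{m_0}\alpha$, with $\psi=2k\phi+2(N+1)\log|t|$ and $m_0$
large, and put $h=\tilde g-v/e_\Sigma^{m_0}$. This function is meromorphic with
poles on $\Sigma$ only. By \eqref{mean}, it satisfies the required bound with
$k_0=k+n$. Near $\Sigma\cap F$ the section $v$ is holomorphic, and by Theorem
\ref{standard}(d) it lies in the ideal $(t_1,\dots,t_N)$. So the principal part
of $h$ and $\rho$ have the same class in $\calr_0/\mathfrak m_0\calr_0$. The claim
follows from Nakayama's lemma and coherence.

Fix a smaller ball $V'\Subset V$ about $0$.

\medskip

\noindent{\bf Step 3: peak sections.} Fix $k>k_0+1$. From now on, constants may
depend on $k$. Let $p\in D_{V'}$, with $\delta(p)$ small, and let $z$ be
coordinates centred at $p$, taken from a finite atlas. Let $\theta_p\leq0$ be
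$\log|z|$, cut off outside a ball of fixed radius. Then $dd^c\theta_p\geq-C\omega$,
uniformly in $p$.

Fix a large $m\geq m_0$, independent of $p$. Let $\tilde s$ be a local holomorphic
frame of $L^m$, of norm comparable to 1, cut off in the ball $|z|<c\delta(p)$. For
$\psi=2k\phi+2n\theta_p$ we have
\[
\int|\dbar\tilde s|^2e^{-\psi}\leq C\delta(p)^{2k-2}.
\]
The solution $v$ of $\dbar v=\dbar\tilde s$ given by $(*)$ vanishes at $p$. So, by
\eqref{mean}, the holomorphic section $s_p=\delta(p)^{1-k}(\tilde s-v)$ satisfies
\begin{equation}\label{peak}
|s_p(p)|\geq c\,\delta(p)^{1-k},\qquad |s_p|\leq C\delta^{-k-n}\ \text{ on }D_V .
\end{equation}

\noindent{\bf Step 4: removing the poles.} Consider the map of Fr\'echet spaces
\[
\calo(V)^r\oplus H^0(M_V,\calo(m\Sigma))\longrightarrow
H^0(M_V,\calo(m\Sigma)/\calo)
\]
which sends $(a_1,\dots,a_r,h)$ to the principal part of $\sum a_ih_i+h$. It is
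onto. Indeed, $H^1(M_V,\calo)=H^0(V,\calr)$, and $\calo(V)^r$ maps onto this group
by Step 2 and Cartan's Theorem B. By the open mapping theorem, each compact set in
the target is the image of a compact set.

Since $\Sigma\Subset D$, the principal parts of the functions $s_p/e_\Sigma^m$ form a
relatively compact set, by \eqref{peak} and Montel's theorem. So we can choose $a_i$
and $h$, locally bounded uniformly in $p$, such that
\[
g_p=s_p/e_\Sigma^m-\sum a_ih_i-h
\]
is holomorphic on $D_V$. On $D_{V'}$ we have $|g_p|\leq C\delta^{-k-n}$; near $\Sigma$
this follows from the maximum principle. For $\delta(p)$ small,
\[
|g_p(p)|\geq c\,\delta(p)^{1-k}-C\delta(p)^{-k_0}\geq\tfrac c2\,\delta(p)^{1-k}.
\]

Now put
\[
u=\frac1k\log\sup\bigl\{|g|:\ g\in\calo(D_{V'}),\ |g|\leq\delta^{-k-n}\bigr\}.
\]
The family is normal and contains the constant 1, so $u$ is continuous, psh and
non-negative. We have shown that $(1-\frac1k)\lambda-C\leq u\leq(1+\frac nk)\lambda$.
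As $k$ is arbitrarily large, Proposition \ref{approx} is proven. \epf

\begin{remark}
In Theorem \ref{curves} it is not enough that $D$ contain no compact curve. The
complement of the exceptional curve in the blow-up of $\C^2$ is locally Stein, and
is not Stein.
\end{remark}

\section{The counterexample}\label{sec-example}

Let $(t,x,y)$ be coordinates on $\C^*\times\PP^1\times\PP^1$. Consider the five
divisors in the table below. In each of them we choose a curve, \'etale over
$\C^*$. The last column will be used in Section \ref{sec-nodal}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
i&\text{divisor}&\text{curve}&w_i\\ \hline
H_0&y=0&x^3=2&x(x-1)y/(x^3-2)\\
H_\infty&y=\infty&x^3=-1&x(x-1)/((x^3+1)y)\\
V_0&x=0&y^2=1&xy/(y^2-1)\\
V_1&x=1&y^2=t&(x-1)y/(y^2-t)\\
V_\infty&x=\infty&y^2=2&y/(x(y^2-2))
\end{array}
\]
The five curves are disjoint, and miss the intersections of the divisors. Let $M$
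be the blow-up along these curves, and $Z_i$ the strict transforms of the divisors.
Put $Z=\bigcup Z_i$ and $D=M\setminus Z$. Each fibre of $M\to\C^*$ is
$\PP^1\times\PP^1$ blown up at twelve points.

\begin{lemma}\label{nocurves}
$D$ contains no compact curve.
\end{lemma}

\pf An irreducible compact curve in $D$ lies in a fibre. It is not exceptional,
because the exceptional curves meet $Z$. So it is the strict transform of a curve
$\sum f_{kl}x^ky^l=0$, of some bidegree $(n,m)\neq(0,0)$, which meets the five lines
only at the blown-up points. Taking the product of the roots on $y=0$, $x=\infty$,
$x=0$ and $y=\infty$, we find
\[
|f_{00}/f_{n0}|=2^{n/3},\quad |f_{n0}/f_{nm}|=2^{m/2},\quad
|f_{00}/f_{0m}|=|f_{0m}/f_{nm}|=1 .
\]
Hence $2^{n/3+m/2}=1$, which is absurd. \epf

Write $\xi=\log|t|$. Let $d$ be minus the logarithm of the norm of the canonical
section of $\calo(Z)$, for some smooth metric. If $T\subset\C^*$ is a closed annulus
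centred at $0$, then $d$ is an exhaustion of $D_T=D\cap\pi^{-1}(T)$.

\begin{definition}
An {\bf upper system} over $T$ consists of closed subsets $W_i$ covering
$D_T\cap\{d>d_0\}$, for some $d_0$, and smooth functions $\sigma_i=d+O(1)$ defined
near $W_i$, with the following property. Each boundary point of $W_i$ in
$D_T\cap\{d>d_0\}$ is interior to some $W_j$, with $\sigma_j>\sigma_i$ at that point.
A {\bf lower system} is defined in the same way, with $\sigma_j<\sigma_i$.
\end{definition}

For an upper system put $S(p)=\max_{W_i\ni p}\sigma_i(p)$; for a lower system take
the minimum. Near any point $p$, the function $S$ is the maximum, or the minimum, of
those $\sigma_i$ for which $p$ is interior to $W_i$. In particular, $S$ is continuous.

Theorem \ref{surfaces} reduces to the following statement, which we prove in Section
\ref{sec-nodal}. Level hypersurfaces are oriented as boundaries of sublevel sets.

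\begin{theorem}\label{systems}\
\begin{enumerate}
\item[(a)] Each $t_0\in\C^*$ is interior to an annulus $T$ with an upper system and a
smooth function $\tau(\xi)>0$ on $T$, such that the level hypersurfaces of
$\sigma_i/\tau$ are smooth and strictly pseudoconvex at all points of $W_i$ where $d$
is large.
\item[(b)] For every large $L$ there are a lower system over $T=\{|\xi|\leq L\}$ and a
smooth function $\tau(\xi)$ on $T$, positive inside $T$ and zero on $\partial T$, with
the following property. At all points of $W_i$ where $|\xi|<L$ and $d\geq d_1$, the
level hypersurface of $\sigma_i/\tau$ is smooth, and its Levi form has a negative
eigenvalue. Here $d_1$ depends only on $L$.
\end{enumerate}
\end{theorem}

\pf[Proof of Theorem \ref{surfaces}] (i) Take the data of Theorem \ref{systems}(a).
For large $R$, the sets $W_i\cap\{R\leq\sigma_i/\tau\leq R+1\}$ are compact. So there
is an increasing convex function $\chi$ such that each $\chi(\sigma_i/\tau)$ is
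strictly psh on $W_i$ for large $d$. Then $u=\chi(S/\tau)$ is strictly psh for large
$d$, and tends to $\infty$ along $Z$. For large $c$, the function $\max(u,c)$ extends
by $c$ to a continuous psh function on $D$ over the interior of $T$.

By Lemma \ref{nocurves} and Theorem \ref{standard}(a), the fibres of $D$ there are
Stein. Adding a subharmonic exhaustion of the interior of $T$, we conclude by Lemma
\ref{fibres}.

(ii) Let $u$ be psh on $D$, and take the data of Theorem \ref{systems}(b). For a large
constant $S_1$, extend $\hat S=\max(S,S_1)$ by $S_1$ to a continuous function on $D_T$.
We may assume that $d\geq d_1$ where $\hat S>S_1$. Choose $C$ greater than the maximum
of $u$ on the compact set $\{\hat S\leq S_1+1\}$. We claim that $u<C$ over
$\{|\xi|<L\}$.

Suppose not. The function $\hat S/\tau$ is an exhaustion of $D$ over $\{|\xi|<L\}$. So
it attains a minimum $R$ on the closed set $\{u\geq C\}$, at some point $p$. We have
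$S(p)>S_1+1$. Choose $i$ with $p$ interior to $W_i$ and $\sigma_i(p)=S(p)$. Near $p$ we
have $\hat S=S\leq\sigma_i$, and so $u<C$ on $\{\sigma_i/\tau<R\}$.

The Levi form of $\{\sigma_i/\tau=R\}$ has a negative eigenvalue at $p$. Hence there is
a holomorphic disc centred at $p$ which, apart from its centre, lies in
$\{\sigma_i/\tau<R\}$. The maximum principle gives $u(p)<C$, a contradiction.

Being bounded above, $u$ extends across $Z$ to a psh function over $\{|\xi|<L\}$. It is
then constant on the compact fibres of $M$. Since $L$ is arbitrarily large, (ii)
follows. \epf

\section{Hypersurfaces near a nodal divisor}\label{sec-nodal}

\subsection{The dual graph}

Write $i\sim j$ if $Z_i$ and $Z_j$ are distinct and meet. The dual graph has five
vertices and six edges, joining each $H$ to each $V$. We call $Z_i\cap Z_j$ a node.

The function $w_i$ from the table is holomorphic near $Z_i$, and its divisor there is
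$Z$. Let $z=x$ if $i$ is $H_0$ or $H_\infty$, and $z=y$ otherwise. At the points of $D$
near $Z_i$, the functions $(t,z,w_i)$ are local coordinates.

Put $s_i=-\log|w_i|+l_i(\xi)$, where the $l_i$ are affine functions to be chosen. Then
$s_i$ is pluriharmonic, and equals $d+O(1)$ near $Z_i$. Let $c_{ij}(\xi)=-c_{ji}(\xi)$
be the value of $s_j-s_i$ at the node. For $l_i=0$, the table gives
\[
\begin{array}{c|ccc}
c_{HV}&V_0&V_1&V_\infty\\ \hline
H_0&-\log2&\xi&\log2\\
H_\infty&0&-\log2&0
\end{array}
\]
Changing the $l_i$ adds $l_j-l_i$ to $c_{ij}$. We choose them so that
$c_{H_0V_k}=-c_{H_\infty V_k}=\gamma_k$, where
\[
\gamma_0=-\frac{\xi+4\log2}{6},\qquad\gamma_1=\frac{\xi+\log2}{3},\qquad
\gamma_\infty=\frac{2\log2-\xi}{6}.
\]
Let $q(\xi)$ be the sum of $c_{ij}^2$ over the six edges. We shall use three
properties, primes denoting derivatives in $\xi$:
\begin{equation}\label{graph}
\sum_{j\sim i}c_{ij}=0,\qquad q>0,\qquad |c_{ij}'|\geq\frac16 .
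\end{equation}
The second one holds because $\gamma_\infty-\gamma_0=\log2$.

\begin{remark}
The vector $(c_{ij})$ measures the failure of the normal bundle of $Z$ to be unitary
flat on a fibre. It never vanishes, which gives local Steinness. Its direction turns as
$t$ moves, which destroys global Steinness. For both to happen, the graph needs two
independent cycles.
\end{remark}

Let $a_j\geq0$ be minus the logarithm of the chordal distance to the line $j$. It is a
function of $x$ or of $y$ alone. For $j\sim i$ it is a function of the coordinate $z$
attached to $i$. After a rotation of $\PP^1$ it becomes $\frac12\log(1+|z|^2)$.
Therefore
\begin{equation}\label{chordal}
(a_j)_{z\bar z}=\varpi,\qquad |(a_j)_z|^2=\varpi N_j,\qquad
N_j=\tfrac12(e^{2a_j}-1)\geq a_j ,
\end{equation}
where $\varpi>0$ is the Fubini--Study density, the same for all $j\sim i$. The sum
$N=\sum_{j\sim i}N_j$ is positive, because these $a_j$ have no common zero.

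Near the node $Z_i\cap Z_j$ we have
\begin{equation}\label{node}
s_i=a_i+a_j+m_{ij}(\xi)+O(e^{-a_i}+e^{-a_j}),\qquad m_{ji}-m_{ij}=c_{ij},
\end{equation}
with affine functions $m_{ij}$.

\subsection{Construction of the two systems}

Fix an annulus $T$. The constants in $O(\cdot)$ depend only on $T$.

Take small neighbourhoods $U_i$ of $Z_i$ which overlap only near the nodes, and put
\[
W_i=\{p\in U_i\cap D_T:\ d>d_0,\ \ a_j\leq\tfrac23d\ \text{ for all }j\sim i\}.
\]
Near a node, $a_i+a_j=d+O(1)$. Near a point of $Z_j\cap\bar U_i$ outside $Z_i$, we have
$a_j=d+O(1)$. So for large $d_0$ the sets $W_i$ are closed in $\{d>d_0\}$, and their
interiors cover it. A boundary point of $W_i$ satisfies $a_j=\frac23d$ for some
$j\sim i$, and is interior to $W_j$.

We use two choices of functions $\beta(\xi)$ and $\eta(\xi)$, and put
$K=\frac15(q-12(\beta+\eta))$:
\begin{equation}\label{cases}
\begin{array}{llll}
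\text{upper case:}&\beta=q/24,&\eta=q/24,&K=0;\\
\text{lower case:}&\beta=q,&\eta=-q/2,&K=-q.
\end{array}
\end{equation}

Let $n_{ij}(\xi)$ be the value of $\sum_{l\sim i,\,l\neq j}c_{il}a_l$ at the node
$Z_i\cap Z_j$. Put
\[
\nu_{ij}=n_{ij}-n_{ji}-\tfrac12(m_{ij}+m_{ji})c_{ij},\qquad
k_{ij}=\tfrac12c_{ij}^2-\beta-\eta-\nu_{ij}-\mu_i+\mu_j .
\]
Here $\nu_{ij}=-\nu_{ji}$, and the smooth functions $\mu_i(\xi)$ are chosen so that
$\sum_{j\sim i}k_{ij}$ does not depend on $i$. This is possible because the Laplacian of
a connected graph maps onto the vectors with zero sum. Summing over the five vertices, we
find
\begin{equation}\label{K}
\sum_{j\sim i}k_{ij}=K .
\end{equation}

For a real parameter $\sigma$, define
\[
F_i(p,\sigma)=s_i-\sigma+\frac1\sigma\Bigl(\mu_i+\sum_{j\sim i}c_{ij}a_j\Bigr)
+\frac1{\sigma^2}\sum_{j\sim i}k_{ij}a_j+\frac\beta{\sigma^3}\sum_{j\sim i}a_j^2 .
\]
For $p$ near $W_i$ and $d/2\leq\sigma\leq2d$, we have $F_i=d-\sigma+O(1)$ and
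$\partial_\sigma F_i=-1+O(1/d)$. So the equation $F_i=0$ has a unique solution
$\sigma=\sigma_i(p)$ in this range. It is smooth, and $\sigma_i=d+O(1)$.

\begin{proposition}\label{matching}
For large $d_0$, the pairs $(W_i,\sigma_i)$ form an upper system in the upper case, and a
lower system in the lower case.
\end{proposition}

\pf Let $p$ be a boundary point of $W_i$, with $a_j=\frac23d$. Put $\sigma=\sigma_i(p)$,
$c=c_{ij}$ and $\theta=a_j/\sigma$. Then $\theta=\frac23+O(1/\sigma)$ and
$a_i/\sigma=1-\theta+O(1/\sigma)$. In particular, the error in \eqref{node} is
exponentially small. Subtracting the two formulas, we get
\begin{multline*}
\sigma(F_i-F_j)=c\,(a_i+a_j-\sigma)+n_{ij}-n_{ji}+\mu_i-\mu_j\\
+k_{ij}\theta-k_{ji}(1-\theta)+\beta(2\theta-1)+O(1/\sigma).
\end{multline*}
The equation $F_i=0$, together with \eqref{node}, gives
\[
a_i+a_j-\sigma=-\tfrac12(m_{ij}+m_{ji})+c\,(\tfrac12-\theta)+O(1/\sigma).
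\]
The definition of $k_{ij}$ gives
\[
k_{ij}\theta-k_{ji}(1-\theta)=(\tfrac12c^2-\beta-\eta)(2\theta-1)-\nu_{ij}-\mu_i+\mu_j .
\]
Substituting, we obtain $\sigma(F_i-F_j)=\eta(1-2\theta)+O(1/\sigma)$. Hence
\[
\sigma F_j(p,\sigma)=\eta/3+O(1/\sigma).
\]
Since $F_j$ decreases in $\sigma$, the difference $\sigma_j(p)-\sigma_i(p)$ has the sign of
$\eta$. \epf

\subsection{The Levi form}

Let $\tau(\xi)>0$ and $R>0$. Put $\sigma=R\tau(\xi)$, $p_1=\tau'/\tau$ and
$p_2=\tau''/\tau$. Near a point of $W_i$ where $\sigma_i=R\tau$, the set
$\{\sigma_i/\tau<R\}$ is given by
\[
F_i(\cdot,R\tau)=s_i+\Phi(z,\xi)<0,
\]
where $\Phi$ does not depend on $w_i$. Use the local coordinates $(\zeta,z,w_i)$, with
$\zeta=\log t$. The function $s_i$ is pluriharmonic, and $\partial s_i/\partial w_i\neq0$.
So the level hypersurface is smooth, and its Levi form is the complex Hessian of $\Phi$ in
the variables $(z,\zeta)$.

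Using \eqref{graph}, \eqref{chordal}, \eqref{K} and the bound $a_j\leq\sigma$, we compute
\begin{align}
\Phi_{z\bar z}&=\varpi\Bigl(\frac K{\sigma^2}+\frac{2\beta}{\sigma^3}
\sum_{j\sim i}(N_j+a_j)\Bigr),\label{zz}\\
2\Phi_{z\bar\zeta}&=\frac1\sigma\sum_{j\sim i}(a_j)_z
\Bigl(c_{ij}'-p_1c_{ij}+O\Bigl(\frac{1+|p_1|}\sigma\Bigr)\Bigr),\label{zt}\\
4\Phi_{\zeta\bar\zeta}&=-\sigma p_2+O(1+p_1^2+|p_2|).\label{tt}
\end{align}
The implied constants do not depend on $\tau$ or $R$.

\medskip

\pf[Proof of Theorem \ref{systems}(a)] Let $\xi_0=\log|t_0|$, and construct the upper
system over $\{|\xi-\xi_0|\leq1\}$. For $A\geq1$, restrict it to
$T=\{|\xi-\xi_0|\leq\frac1{2A}\}$, and put $\tau=1-A(\xi-\xi_0)^2$. On $T$ we have
$|p_1|\leq\frac43$ and $2A\leq-p_2\leq3A$. For large $\sigma$, the formulas
\eqref{zz}--\eqref{tt} and the Cauchy--Schwarz inequality give
\[
\Phi_{z\bar z}\geq\frac{2\beta\varpi N}{\sigma^3}>0,\qquad
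4|\Phi_{z\bar\zeta}|^2\leq\frac{C_1\varpi N}{\sigma^2},\qquad
4\Phi_{\zeta\bar\zeta}\geq A\sigma ,
\]
where $C_1$ is independent of $A$. The Hessian is positive definite as soon as
$2A\min\beta>C_1$. \epf

\pf[Proof of Theorem \ref{systems}(b)] Fix a smooth function $g(\xi)$ which equals $|\xi|$
for $|\xi|\geq1$, and takes values in $[0,1]$ for $|\xi|\leq1$. For $L\geq2$ put
$\tau=(1-g/L)^2$. On $\{|\xi|\leq1\}$ we have $|p_1|,|p_2|\leq C_0/L$, with $C_0>0$
independent of $L$. By \eqref{graph}, for all large $L$ we have
\begin{equation}\label{L}
|c_{ij}'-p_1c_{ij}|\geq\frac17\quad\text{and}\quad L>400\,C_0\,q
\qquad\text{on }\{|\xi|\leq1\}.
\end{equation}
Fix such an $L$, and take the lower system over $T=\{|\xi|\leq L\}$.

Suppose first that $1\leq|\xi|<L$. Then $p_2=p_1^2/2\geq2/L^2$. By \eqref{tt},
\[
4\Phi_{\zeta\bar\zeta}\leq-\sigma p_2+C(1+3p_2).
\]
This is negative once $\sigma>C(3+L^2/2)$, uniformly up to $\partial T$.

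Suppose now that $|\xi|\leq1$. If $\Phi_{z\bar z}<0$, we are done. Otherwise, since
$K=-q$, $\beta=q$ and $a_j\leq N_j$, formula \eqref{zz} gives
\[
N\geq\sigma/4,\qquad 0\leq\Phi_{z\bar z}\leq4q\varpi N/\sigma^3 .
\]
The functions $a_j$, $j\sim i$, have distinct poles. So for large $\sigma$, one of the $N_j$
equals $N-O(1)$ and the others are bounded. For large $\sigma$, it follows from \eqref{zt},
\eqref{tt} and \eqref{L} that
\[
4|\Phi_{z\bar\zeta}|^2\geq\frac{\varpi N}{50\,\sigma^2},\qquad
4\Phi_{\zeta\bar\zeta}\leq\frac{2C_0\sigma}L .
\]
Therefore
\[
4\Phi_{z\bar z}\Phi_{\zeta\bar\zeta}\leq\frac{8C_0q}L\cdot\frac{\varpi N}{\sigma^2}
<\frac{\varpi N}{50\,\sigma^2}\leq4|\Phi_{z\bar\zeta}|^2 .
\]
The Hessian has negative determinant, and hence a negative eigenvalue. Since
$\sigma=d+O(1)$ on the hypersurface, this proves Theorem \ref{systems}, and with it Theorem
\ref{surfaces}. \epf

\end{document}
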